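\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\Ca}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\sg}{sg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\title{Abstract Coxeter groups in Hilbert geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marquis showed that the reflection group of a $2$-perfect Coxeter polytope is geometrically finite, and decided when it has finite covolume. We remove the assumption that the group acts by reflections. In dimension $d\geq 3$, every discrete faithful action of finite covolume of an abstract Coxeter group on a properly convex open set is the Tits--Vinberg action of a quasi-perfect polytope. This answers a question of Lee and Marquis, and it fails for $d=2$.

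We also show, for $d\geq3$, that every discrete faithful action of the group of a strongly irreducible $2$-perfect $d$-polytope on a $d$-dimensional Hilbert geometry is by reflections, and is geometrically finite on its Vinberg domain.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsubsection*{General framework}

A properly convex open subset $\Om$ of the projective sphere $\Sp^d$ carries the Hilbert distance $d_\Om$ and the associated measure $\mu_\Om$. Both are preserved by the group $\Aut(\Om)\subset\mathrm{SL}^\pm_{d+1}(\R)$. A discrete subgroup $\G$ of $\Aut(\Om)$ has \emph{finite covolume} if $\Om/\G$ has finite measure. If $\G$ is strongly irreducible, it has a limit set $\Lambda\subset\partial\Om$ \cite{Ben}. Following \cite{Mar}, the action is then \emph{geometrically finite} (resp.\ \emph{convex-cocompact}) if the convex hull of $\Lambda$ in $\Om$ has a quotient of finite measure (resp.\ a compact quotient).

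For $\eta>0$, the \emph{$\eta$-thick part} of $\Om$ is the set of points that every element of infinite order of $\G$ moves by at least $\eta$.

Many examples come from Coxeter polytopes. By the theorem of Tits--Vinberg, the reflections across the facets of a Coxeter polytope $P$ generate a discrete copy $\G_P$ of a Coxeter group $W_P$, which acts properly on a convex open set $\Om_P$. The polytope is \emph{perfect} if this action is cocompact, \emph{$2$-perfect} if its vertex links are perfect, and \emph{quasi-perfect} if they are elliptic or parabolic.

The main theorem of \cite{Mar} concerns a $2$-perfect $P$ with $\G_P$ strongly irreducible. It says that the action on $\Om_P$ is geometrically finite, that it has finite covolume exactly when $P$ is quasi-perfect, and that it is convex-cocompact exactly when no vertex is parabolic. Fl\'echelles and Hwang \cite{FH} removed the hypothesis of $2$-perfectness from the statement on the covolume.

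\subsubsection*{Precise framework}

These results start from a polytope. We start from an abstract Coxeter system $(W,S)$, with $S$ finite, and from an arbitrary discrete faithful action of $W$ on a Hilbert geometry. The generators are then merely involutions, and nothing is assumed about irreducibility or about the ends of the quotient.

If the action is cocompact, work of Davis and Charney--Davis \cite{Dav,CD} implies that it comes from a Coxeter polytope. Lee and Marquis \cite[Theorem 4.15 and Remark 4.16]{LM} ask whether this remains true for actions of finite covolume. It does in every dimension $d\geq 3$.

\begin{main}[Section \ref{ss:vol}]\label{A}
Let $(W,S)$ be a Coxeter system and let $\Om$ be a properly convex open subset of $\Sp^d$, with $d\geq3$. Suppose that $W$ is embedded as a discrete subgroup of $\Aut(\Om)$. The following are equivalent:
\begin{enumerate}
\item The action of $W$ on $\Om$ has finite covolume.
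\item For every $\eta>0$, the action of $W$ on the $\eta$-thick part is cocompact.
\item There is a quasi-perfect Coxeter polytope $P$ such that $S$ is the set of reflections across the facets of $P$ and $\Om=\Om_P$.
\end{enumerate}
\end{main}

When $W=\G_P$ and $\Om=\Om_P$ are given in advance, $(1)\Leftrightarrow(3)$ is the theorem of \cite{FH}, which we do not use. Our second result extends the whole main theorem of \cite{Mar} from the given representation of $W_P$ to all its actions in the same dimension.

\begin{main}[Section \ref{ss:gf}]\label{B}
Let $P$ be a $2$-perfect Coxeter polytope of $\Sp^d$, with $d\geq3$ and $\G_P$ strongly irreducible. Let $\rho:W_P\to\mathrm{SL}^\pm_{d+1}(\R)$ be any discrete faithful representation that preserves a properly convex open set $\Om$. Then $\rho$ is strongly irreducible and sends the standard generators to the reflections across the facets of a Coxeter polytope $Q$ with $\Om\subset\Om_Q$. Moreover:
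\begin{itemize}
\item The action on $\Om_Q$ is geometrically finite.
\item It has finite covolume if and only if $Q$ is quasi-perfect.
\item It is convex-cocompact if and only if the Cartan matrix of $Q$ has no principal submatrix of zero type.
\end{itemize}
\end{main}

We do not claim that $Q$ is $2$-perfect, so geometric finiteness needs its own proof. Both theorems use the following rigidity statement.

\begin{main}[Section \ref{s:rig}]\label{C}
Let $P$ be a Coxeter polytope of $\Sp^d$, $d\geq2$, with $\G_P$ strongly irreducible. If no dihedral angle of $P$ is zero, then all Coxeter generating sets of $\G_P$ are conjugate.
\end{main}

Theorems \ref{A} and \ref{B} are false for $d=2$, and Theorem \ref{C} is false if zero angles are allowed (Section \ref{ss:two}).

\subsubsection*{Other works around the subject}

Convex-cocompact reflection groups are characterized in \cite{DGKLM}. Once $\rho$ is known to act by reflections, the last item of Theorem \ref{B} is essentially a case of that work, which is also the source of the cone $K$ of Section \ref{ss:gf}.

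Conjugacy of Coxeter generating sets is known for groups acting properly and cocompactly on a contractible manifold \cite{CD}, and more generally for the bipolar groups of Caprace and Przytycki \cite{CP}. The proof of Theorem \ref{C} follows the scheme of \cite{CP}: match the half-spaces of the two generating sets, then examine pairs of generators. Here the matching is read on $\partial\Om_P$.

Covering a thin part by convex sets of small displacement is classical in non-positive curvature \cite{BGS}. We measure displacement with Thompson's metric, a standard tool in Perron--Frobenius theory \cite{LN}. Our description of centralizers is essentially due to Krammer \cite{Kra}.

\subsubsection*{Plan of the article}

Sections \ref{s:prel} and \ref{s:TV} gather the known results that we use. Section \ref{s:lem} bounds the cohomological dimension of centralizers in a Coxeter group that preserves a sharp cone. Section \ref{s:rig} proves Theorem \ref{C}. In Section \ref{s:geo}, an end of the quotient is shown to produce a centralizer of large cohomological dimension. Comparing with the bound identifies the cusps, and Theorem \ref{A} follows. We then prove Theorem \ref{B}.

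\section{Preliminaries}\label{s:prel}

\subsection{Hilbert geometry}

We write $V=\R^{d+1}$ and $\Om=\Sp(C)$, where $C$ is an open convex cone that is \emph{sharp}: its closure contains no line. The open dual cone is $C^*$. A vector and its ray are often denoted by the same letter. For $g\in\mathrm{SL}^\pm(V)$, let $\lambda(g)=\lambda_V(g)\geq1$ be the spectral radius, and put
\[\ell(g)=\log\max\big(\lambda(g),\lambda(g^{-1})\big).\]
We use the following facts.
\begin{itemize}
\item[(H1)] There is $\eps_d>0$ such that, in any discrete subgroup of $\Aut(\Om)$, the elements moving a given point by less than $\eps_d$ generate a virtually nilpotent group \cite{CLT,CrM}.
\item[(H2)] The measure of a ball of radius $r>0$ is bounded below by a positive constant depending only on $r$ and $d$ (see \cite[\S6.5]{Mar}).
\item[(H3)] If $g$ preserves $C$, then $\lambda(g)$ is an eigenvalue with an eigenvector in $\overline C$ and an eigenform in $\overline{C^*}$ (Perron--Frobenius). Given $x\in C$ and $\phi\in C^*$, compactness gives $c>0$ such that $\phi(gx)\geq c\|g\|$ for all endomorphisms $g$ with $g\overline C\subset\overline C$.
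\end{itemize}

\subsection{Cohomological dimension}

The virtual cohomological dimension $\vcd$ is monotone, and subadditive on products. We use the following repeatedly \cite[VIII.8]{Bro}. If a virtually torsion-free group acts properly on a contractible $n$-manifold, then $\vcd\leq n$, with equality if and only if the action is cocompact. In particular, a subgroup with $\vcd=n$ has finite index.

\subsection{Coxeter groups}

An infinite irreducible Coxeter group is either affine or \emph{large}. A product $E$ of irreducible affine groups splits as $B\rtimes\overline E$, with $B$ the lattice of translations and $\overline E$ finite. The $\overline E$-module $B\otimes\R$ is a sum of pairwise non-isomorphic non-trivial irreducible modules, one for each factor.

A \emph{parabolic subgroup} of $(W,S)$ is a conjugate of some $W_I=\langle I\rangle$, $I\subset S$. An \emph{$S$-reflection} is a conjugate of an element of $S$. The word \emph{reflection} alone always means a linear reflection.
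\begin{itemize}
\item[(W1)] Intersections of parabolic subgroups are parabolic, and a strict inclusion between them lowers the rank. If a parabolic subgroup $L$ has no finite irreducible factor, its normalizer is a parabolic subgroup $L\times L^\perp$, with $L^\perp$ parabolic (Deodhar, Krammer; see \cite[\S2.1--2.2]{CaM}).
\item[(W2)] If $W$ is large and $a\in W$ lies in no proper parabolic subgroup, then $\langle a\rangle$ has finite index in its centralizer \cite[Corollary 6.3.10]{Kra}.
\item[(W3)] Since $W$ is a CAT(0) group \cite{Dav}, its virtually solvable subgroups are finitely generated and virtually abelian, and the centralizer of a free abelian subgroup has finite index in its normalizer \cite[II.7]{BH}.
\item[(W4)] There is a torsion-free normal subgroup $\G_0$ of finite index such that $g$ and $g^n$ have the same centralizer in $W$, for all $g\in\G_0$ and $n\geq1$. Indeed, take $\G_0$ neat in a faithful linear representation \cite[Theorem 6.11]{Rag}; then $g$ is a polynomial in $g^n$. In particular, virtually abelian subgroups of $\G_0$ are abelian.
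\end{itemize}

For an $S$-reflection $r$ and $w\in W$, put $\sg_r(w)=+1$ if $rw$ is longer than $w$, and $\sg_r(w)=-1$ otherwise. The following properties are standard \cite[Chapter 4]{Dav}.
\begin{itemize}
\item[(W5)] We have $\sg_r(rw)=-\sg_r(w)$. For $t\in S$, we have $\sg_r(wt)\neq\sg_r(w)$ if and only if $r=wtw^{-1}$. Hence $\sg_r(wu)\neq\sg_r(w)$ forces $w^{-1}rw$ into a finite set that depends only on $u$.
\item[(W6)] For $s\neq t$ in $S$, each coset $\langle s,t\rangle w$ contains exactly one element with $\sg_s=\sg_t=+1$. If $st$ has infinite order, no element has $\sg_s=\sg_t=-1$.
\end{itemize}

\section{The theorem of Tits--Vinberg and groups generated by reflections}\label{s:TV}

\subsection{The results of Vinberg}

This subsection recalls results of \cite{Vin}; see also \cite[\S\S1--3]{Mar}. Consider a finite set $S$ of reflections $s=\mathrm{Id}-\alpha_s\otimes v_s$, with $\alpha_s(v_s)=2$. Put $\Ca_{st}=\alpha_s(v_t)$ and $\Delta=\{x\mid\alpha_s(x)\leq0\ \text{for all}\ s\}$. \emph{Vinberg's condition} for a pair $s\neq t$ asks that $\Ca_{st}$ and $\Ca_{ts}$ be both zero or both negative, and that their product be either at least $4$ or equal to $4\cos^2(\pi/m)$ for an integer $m\geq2$.

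\begin{theorem}[Tits, Vinberg]\label{TV}
Suppose that all pairs satisfy Vinberg's condition and that $\Delta$ has non-empty interior. Then $W=\langle S\rangle$ is discrete, $(W,S)$ is a Coxeter system, and the translates of $\Delta$ tile a convex cone. The tiling is locally finite in the interior $C_\Delta$ of this cone. The stabilizer of $x\in\Delta$ is generated by $S_x=\{s\mid\alpha_s(x)=0\}$, and it is finite if and only if $x\in C_\Delta$.
\end{theorem}

We then call $W$ a \emph{linear Coxeter group}. When $\Delta$ is sharp, $P=\Sp(\Delta)$ is a \emph{Coxeter polytope} and $\Om_P=\Sp(C_\Delta)$.

An irreducible subset $I\subset S$ is of \emph{positive}, \emph{zero} or \emph{negative type} according as some vector $c>0$ satisfies $\Ca_Ic>0$, $\Ca_Ic=0$ or $\Ca_Ic<0$. Exactly one case occurs, and the transposed matrix has the same type. Let $V_I$ be the span of the $v_s$, $s\in I$.
\begin{itemize}
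\item[(T1)] The type is positive if and only if $W_I$ is finite, and then no $c>0$ satisfies $\Ca_Ic\leq0$. In zero type, $\Ca_Ic\geq0$ or $\Ca_Ic\leq0$ implies $\Ca_Ic=0$. In negative type, no $c>0$ satisfies $\Ca_Ic\geq0$.
\item[(T2)] In zero type, $W_I$ is affine and $\Ca_I$ is diagonally conjugate to its Gram matrix, which has corank one. If $W_I$ is affine and $I$ is of negative type, then $\Ca_I$ is invertible, and the domain given by Theorem \ref{TV} for $W_I$ in $\Sp(V_I)$ is an open simplex on which $W_I$ acts cocompactly.
\item[(T3)] If $S$ is irreducible of negative type, then $\Delta$ automatically has non-empty interior, and some linear form is positive on all the $v_s$. If moreover $\Ca$ has rank $d+1$, then $P$ is called \emph{irreducible loxodromic}. In that case $\Om_P$ is properly convex and $W$ is irreducible on $V$, strongly so exactly when $W$ is large. Every infinite $\G_P$ that is irreducible on $V$ is of this form.
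\end{itemize}

The \emph{link} $P_p$ of a vertex $p$ is the Coxeter polytope defined by $S_p$ in $\Sp(V/\R p)$. Its group is $W_p$ and its domain $\Om_p$ is the set of directions from $p$ to points of $\Om_P$. The polytope $P$ is $2$-perfect if and only if $P\cap\partial\Om_P$ consists of vertices.
\begin{itemize}
\item[(T4)] A perfect polytope is \emph{elliptic} (its group is finite), \emph{parabolic} (all components of $S$ are of zero type and $\Om_P$ is an affine chart), or irreducible loxodromic. A quasi-perfect polytope with $\Om_P$ properly convex is irreducible loxodromic.
\end{itemize}

\subsection{Groups generated by reflections}

\begin{lemma}\label{pair}
Let $s,t$ be reflections preserving $C$. Suppose that $C$ contains a point with $\alpha_s=0>\alpha_t$ and a point with $\alpha_t=0>\alpha_s$, and that the translates of $C\cap\{\alpha_s<0,\alpha_t<0\}$ under $\langle s,t\rangle$ are pairwise disjoint. Then the pair satisfies Vinberg's condition.
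\end{lemma}

\begin{proof}
By convexity, the image of $C$ in the plane $V/(\ker\alpha_s\cap\ker\alpha_t)$ contains the whole quadrant $\{\alpha_s<0,\alpha_t<0\}$. So the translates of this quadrant are pairwise disjoint, which gives the condition \cite[Propositions 6 and 7]{Vin}.
\end{proof}

\begin{lemma}\label{refl}
A finitely generated discrete subgroup $\G$ of $\Aut(\Om)$ that is generated by reflections is a linear Coxeter group for some generating set $S'$, with $C\subset C_\Delta$.
\end{lemma}

\begin{proof}
Let $D$ be a component of the complement in $C$ of the walls of all the reflections of $\G$, and let $S'$ be the set of reflections in the walls bounding $D$. Choose signs so that $D=C\cap\{\alpha_s<0\ \text{for all}\ s\in S'\}$. By the theory of reflection groups on manifolds \cite[\S10.1]{Dav}, $(\G,S')$ is a Coxeter system, the translates of $\overline D$ cover $C$, and $\alpha_s<0$ on $wD$ if and only if $\sg_s(w)=+1$. The set $S'$ is finite, being a minimal generating set. Now (W6) and Lemma \ref{pair} give Vinberg's condition for all pairs.
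\end{proof}

\section{The lemmas}\label{s:lem}

\subsection{Convex sets of small displacement}

For $g\in\Aut(\Om)$ and $\eps>0$, define the convex open set
\[U_\eps(g)=\Sp\{x\in C\mid e^\eps x-gx\in C\ \text{and}\ e^\eps x-g^{-1}x\in C\}.\]

\begin{lemma}\label{av}
\begin{enumerate}
\item If $d_\Om(x,gx)<\eps/2$, then $x\in U_\eps(g)$. If $x\in U_\eps(g)$, then $d_\Om(x,gx)<\eps$ and $\ell(g)<\eps$.
\item If $g_1,\dots,g_k$ commute and all $\ell(g_i)<\eps$, then $\bigcap_iU_\eps(g_i)$ meets every non-empty closed convex subset of $\Om$ that they preserve.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_\pm=\inf\{m\mid mx-g^{\pm1}x\in C\}$. Then $d_\Om(x,gx)=\frac12\log(M_+M_-)$, and $x\in U_\eps(g)$ means that both $M_\pm<e^\eps$. Pairing with an eigenform from (H3) gives $M_\pm\geq\lambda(g^{\pm1})\geq1$. This proves (1).

For (2), take $x$ in the subset and $t$ with $\max\ell(g_i)<t<\eps$. The series
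\[y=\sum_{n\in\Z^k}e^{-t(|n_1|+\dots+|n_k|)}g_1^{n_1}\cdots g_k^{n_k}x\]
converges to a vector of $C$ whose ray is in the subset, and $e^ty-g_i^{\pm1}y\in\overline C$ for all $i$.
\end{proof}

\begin{cor}\label{nopar}
If a discrete subgroup of $\Aut(\Om)$ acts cocompactly on a non-empty closed convex subset of $\Om$, then its elements of infinite order have $\ell>0$.
\end{cor}

\begin{proof}
On that subset their displacement is bounded away from zero, by cocompactness and properness. Apply Lemma \ref{av}.
\end{proof}

\subsection{Virtual centralizers}

For an abelian subgroup $A$ of a Coxeter group $W$, let $Z^*(A)$ be the group of elements that centralize some finite index subgroup of $A$. In a direct product, it is the product of the virtual centralizers of the projections of $A$.

\begin{lemma}\label{cent}
If $A$ is infinite, there is a parabolic subgroup
\[G=G_1\times\dots\times G_m\times H_1\times\dots\times H_l\times F,\qquad m\geq1,\ l\geq0,\]
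with $G_i$ infinite irreducible, $H_j$ large and $F$ finite, such that:
\begin{enumerate}
\item $G$ contains the normalizer of $A$, and $G_1\times\dots\times G_m$ contains a finite index subgroup of $A$.
\item $Z^*(A)=Y_1\times\dots\times Y_m\times H_1\times\dots\times H_l\times F$, where $Y_i\subset G_i$ has finite index if $G_i$ is affine, and is infinite and virtually cyclic if $G_i$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
By (W1) there is a smallest parabolic subgroup $L$ containing a finite index subgroup of $A$. By minimality it has no finite factor. Its normalizer $G=L\times L^\perp$ contains $Z^*(A)$ and the normalizer of $A$. Let the $G_i$ be the factors of $L$ and the affine factors of $L^\perp$, and let the $H_j$ be the large factors of $L^\perp$. Only the assertion on a large $G_i$ needs proof.

The projection $A'$ of $A$ to such a $G_i$ is infinite and lies in no proper parabolic subgroup of $G_i$. Choose $a\neq1$ in $A'\cap\G_0$, and let $L_a\subset G_i$ be the parabolic subgroup attached to $\langle a\rangle$ in the same way. The normalizer of $L_a$ in $G_i$ is parabolic and contains $A'$, so it is $G_i$. Since $L_a$ is a direct factor of it, $L_a=G_i$. By (W4), $Y_i$ centralizes $a$, so it is virtually cyclic by (W2). It is infinite because it contains $A'$.
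\end{proof}

\begin{cor}\label{nonormal}
A large Coxeter group has no infinite virtually solvable normal subgroup.
\end{cor}

\begin{proof}
Otherwise (W3) gives an infinite normal free abelian subgroup $A$ whose centralizer has finite index. Lemma \ref{cent} gives $W=G=G_1$, so this centralizer is virtually cyclic. This is absurd.
\end{proof}

\subsection{Positive modules}

Modules are real and finite-dimensional. A non-zero module of a Coxeter group $G$ is \emph{positive} if $G$ preserves a sharp open convex cone in it. It is \emph{proper} if $\{g\in G\mid\|g\|\leq R\}$ is finite for all $R$. Duals and direct sums of positive modules are positive, and so is a non-zero submodule spanned by vectors of the closed cone.

For $G$ infinite, let $n(G)$ be the least dimension of a proper positive module. Such a module gives a proper action on a properly convex open set. Hence
\begin{equation}\label{nG}
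n(G)\geq\vcd G+1,\qquad\text{and}\qquad n(G)\geq3\ \text{ if $G$ is large.}
\end{equation}

An irreducible affine group $B\rtimes\overline E$ is \emph{cuspidal} on a module if $\ell$ vanishes on it. The restriction of $\ell$ to $B$ is a maximum of absolute values of linear forms, so it extends to an $\overline E$-invariant seminorm on $B\otimes\R$. By irreducibility, this seminorm is a norm unless the group is cuspidal.

\begin{lemma}\label{det}
Let $g'\in\mathrm{SL}^\pm(V)$ centralize a group generated by involutions, and let $g''$ belong to that group. Then $\ell(g')\leq\ell(g'g'')$.
\end{lemma}

\begin{proof}
On the generalized eigenspace of $g'$ for a complex eigenvalue $\mu$, the element $g''$ has determinant $\pm1$. So $|\mu|$ is the geometric mean of the moduli of the eigenvalues of $g'g''$ on that space.
\end{proof}

\begin{lemma}\label{top}
Let $V$ be a positive $G$-module and $g\in G$. Some positive composition factor $U$ of $V$ satisfies $\lambda_U(g)=\lambda_V(g)$.
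\end{lemma}

\begin{proof}
We use induction on $\dim V$. Let $v\in\overline C$ and $\psi\in\overline{C^*}$ be given by (H3), and let $U$ be an irreducible submodule. If $U\cap\overline C=0$, then $V/U$ is positive and $v$ has non-zero image in it, so induction applies. Otherwise $U$ is positive, and we are done if $\psi|_U\neq0$. If $\psi|_U=0$, the orbit of $\psi$ spans a positive submodule of $V^*$ of smaller dimension. Its dual is a positive quotient of $V$ on which $\lambda_V(g)$ is an eigenvalue, so induction applies again.
\end{proof}

\begin{lemma}\label{dom}
Let $G$ be an infinite irreducible Coxeter group and $V$ a proper module on which $G$ is not cuspidal. If a module $V'$ satisfies $\lambda_V(g)\leq\max(1,\lambda_{V'}(g))$ for all $g\in G$, then $V'$ is proper.
\end{lemma}

\begin{proof}
We first show that the semisimplification $V^{ss}$ is proper. If $G$ is affine, this holds because $\ell$ is a norm on the translations. Suppose that $G$ is large. Its image is discrete in a block triangular group, and $V^{ss}$ is obtained by dividing by the unipotent radical. By Auslander's theorem \cite[Theorem 8.24]{Rag}, the closure of the image of $G$ in $\mathrm{GL}(V^{ss})$ has solvable identity component. The preimage of this component in $G$ is normal and virtually solvable, hence finite by Corollary \ref{nonormal}. So the image is discrete and the kernel is finite.

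The algebra spanned by $G$ in $\mathrm{End}(V^{ss})$ is semisimple, so its trace form is non-degenerate. If $f_1,\dots,f_k\in G$ give a basis of it, then
\[\|g\|_{V^{ss}}\leq c_1\max_i|\mathrm{tr}(gf_i)|\leq c_2\max_i\lambda_V(gf_i)\leq c_3\max(1,\|g\|_{V'})\]
with constants independent of $g$.
\end{proof}

\begin{lemma}\label{cusp}
Let $V$ be a positive module of $E=B\rtimes\overline E$, a non-trivial product of irreducible affine groups that are cuspidal on $V$.
\begin{enumerate}
\item There is an endomorphism $N\neq0$ with $N\overline C\subset\overline C$ that commutes with the centralizer of $E$ and satisfies $hN=Nh=N$ for all $h\in E$.
\item If $V$ is proper, then $N^2=0$, and the space of $\overline E$-fixed vectors has codimension at least $\vcd E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $E$ has polynomial growth, and $\|g\|$ is bounded by a polynomial in the word length $|g|$. So $M_t=\sum_{g\in E}e^{-t|g|}g$ converges for $t>0$. Let $N$ be a limit point of $M_t/\|M_t\|$ as $t\to0$. For $h\in E$, the map $e^{t|h|}M_t-hM_t$ preserves $\overline C$, hence so does $N-hN$. Applying this to $h^{-1}$ and multiplying by $h$, so does $hN-N$. Thus $hN=N$, and likewise $Nh=N$.

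(2) Put $m_t=\sum_ge^{-t|g|}$, which tends to infinity as $t\to0$. By (H3), $\|M_t\|/m_t$ is at least a constant times the weighted average of $\|g\|$. By properness this average tends to infinity. Dividing $NM_t=m_tN$ by $\|M_t\|$ gives $N^2=0$.

For $b\in B$, let $X_b$ be the logarithm of the unipotent part of $b$. The map $b\mapsto X_b$ is additive and extends linearly to $B\otimes\R$. Choose $x\in C$ fixed by $\overline E$. Then $b\mapsto X_bx$ is an $\overline E$-equivariant map $B\otimes\R\to V$. If its kernel were non-zero, it would contain the summand of one factor of $E$, hence a non-trivial $b\in B$. The semisimple part of $b$ generates a bounded group, so the vectors $b^nx$ would be bounded, contradicting (H3) and properness. So $B\otimes\R$ embeds in $V$. It has dimension $\vcd E$ and no non-zero fixed vector.
\end{proof}

\subsection{A dimension count for products}

\begin{propo}\label{add}
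Let $V$ be a proper positive module of a product $G=\prod G_i$ of infinite irreducible Coxeter groups. Let $E$ be the product of the cuspidal factors. Then
\[\dim V\ \geq\sum_{G_i\ \mathrm{not\ cuspidal}}n(G_i)\ +\ \begin{cases}\vcd E+2&\text{if }E\neq1,\\0&\text{if }E=1.\end{cases}\]
\end{propo}

\begin{proof}
Let $\mathcal U$ be the set of isomorphism classes of non-trivial positive composition factors of $V$, and let $u=\sum_{U\in\mathcal U}\dim U$. The restriction of $U\in\mathcal U$ to $G_i$ is a sum of copies of one irreducible module $U_i$, which is positive by Lemma \ref{top}. We claim that
\begin{equation}\label{tensor}
\dim U\geq\sum_{U_i\ \text{non-trivial}}\dim U_i.
\end{equation}
By induction it suffices to treat a product of two Coxeter groups, with $U=U_1^{m_1}=U_2^{m_2}$ and both $U_i$ non-trivial. If $m_1=1$, the generators of the second group act as involutions in a division algebra, hence as $\pm1$, hence trivially by positivity. So $m_1,m_2\geq2$, and \eqref{tensor} follows.

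For $G_i$ not cuspidal, let $V_i'$ be the direct sum of the non-trivial $U_i$, for $U\in\mathcal U$. By Lemmas \ref{top} and \ref{dom}, $V_i'$ is a proper $G_i$-module. It is positive, so $\dim V_i'\geq n(G_i)$. By \eqref{tensor}, $u$ is at least the sum of these $n(G_i)$. This concludes if $E=1$.

Suppose that $E\neq1$. Every positive irreducible subquotient of $V$ has a non-zero $E$-fixed vector by Lemma \ref{cusp}(1), so the normal subgroup $E$ acts trivially on it. The endomorphism $N$ of $V$ commutes with $G$, and $V/\ker N\cong\operatorname{Im}N\subset\ker N$. The module $\operatorname{Im}N$ is positive, so it has a positive composition factor $U_0$, and $U_0$ occurs at least twice in $V$.

If $U_0$ is trivial, neither occurrence is counted in $u$. Otherwise $\dim U_0\geq2$, and only one occurrence is counted. In both cases, the composition factors on which $E$ acts trivially have total dimension at least $u+2$. As $\overline E$ is finite, its fixed space in $V$ has dimension at least $u+2$. Lemma \ref{cusp}(2) gives $\dim V\geq u+2+\vcd E$.
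\end{proof}

Given a module and the factors $G_1,\dots,G_m$ of Lemma \ref{cent}, define the \emph{excess}
\[e=\#\{G_i\text{ affine, not cuspidal}\}+2\,\#\{G_i\text{ large}\}+\begin{cases}2&\text{if some $G_i$ is cuspidal,}\\0&\text{otherwise.}\end{cases}\]
Note that $e\geq1$.

\subsection{Chains of centralizers}

A \emph{chain} in $W$ is a sequence $A_0\subset\dots\subset A_k$ of abelian subgroups such that each $Z^*(A_i)$ has infinite index in $Z^*(A_{i-1})$. Its \emph{weight} is $k+\vcd Z^*(A_k)$.

\begin{propo}\label{chain}
Let $V$ be a proper positive module of an infinite Coxeter group $W$.
\begin{enumerate}
\item A chain with $A_0$ infinite has weight at most $\dim V-e-l$, where $e$ and $l$ refer to the decomposition of Lemma \ref{cent} for $A_0$.
\item Every chain has weight at most $\dim V-1$.
\end{enumerate}
\end{propo}

\begin{proof}
We prove both statements by induction on the rank of $W$.

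(1) All the $A_i$ and $Z^*(A_i)$ lie in $Z^*(A_0)=Y\times H_1\times\dots\times H_l\times F$, where $Y=\prod Y_i$ is virtually abelian. Virtual centralizers in $Y\times F$ have finite index. So at each step of the chain, the virtual centralizer drops by infinite index in at least one $H_j$.

Project the chain to $H_j$ and delete the steps at which there is no such drop. We get a chain in $H_j$, and the lengths of these $l$ chains add up to at least $k$. Each $H_j$ has smaller rank than $W$, so by induction the $j$-th chain has weight at most $n(H_j)-1$. Therefore
\[k+\vcd Z^*(A_k)\leq\vcd Y+\sum_jn(H_j)-l.\]
On the other hand, Proposition \ref{add} for $\prod G_i\times\prod H_j$, together with \eqref{nG}, gives
\[\dim V\geq\vcd Y+e+\sum_jn(H_j).\]

(2) By (1) we may assume that $A_0$ is finite, so that $Z^*(A_0)=W$. If $k=0$, use \eqref{nG}. If $k=1$, then $Z^*(A_1)$ has infinite index in $W$, so its $\vcd$ is at most $\dim V-2$. If $k\geq2$, apply (1) to $A_1\subset\dots\subset A_k$. Here $l\geq1$, since a further drop occurs, so this shorter chain has weight at most $\dim V-2$.
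\end{proof}

\section{About the generating set}\label{s:rig}

We prove Theorem \ref{C}. Write $\G=\G_P$ and $\Om=\Om_P=\Sp(C)$. The translates $wP$ are the \emph{chambers}. As no angle is zero, each chamber meets $\partial\Om$ in a union of faces of dimension at most $d-3$. Let $S$ be any Coxeter generating set of $\G$. The signs $\sg_r$ refer to $S$, and we give the chamber $wP$ the sign $\sg_r(w)$.

\subsection{Signs on the boundary}

Let $r$ be an $S$-reflection, with eigenspaces $V^\pm$. Put $\pi=(\mathrm{Id}+r)/2$ and
\[\partial_r=\{\xi\in\partial\Om\mid\pi\xi\in C\}.\]
This set is open in $\partial\Om$. For $p\in C\cap V^+$ and $v\in V^-\smallsetminus\{0\}$, there is exactly one $t>0$ with $p+tv\in\partial C$. So $\partial_r$ is homeomorphic to $\Sp(C\cap V^+)\times\Sp(V^-)$. Call a point \emph{good for $r$} if it lies in $\partial_r$ and in no chamber.

\begin{lemma}\label{signs}
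The element $r$ is a reflection. It can be written $r=\mathrm{Id}-\beta_r\otimes u_r$ in such a way that, for each good point $\xi$, all chambers meeting a small neighbourhood of $\xi$ have the sign of $-\beta_r(\xi)$.
\end{lemma}

\begin{proof}
Call a chamber \emph{mixed} if it shares a facet with a chamber of the opposite sign. By (W5), the mixed chambers lie in finitely many orbits of the centralizer $Z$ of $r$.

We claim that they form a locally finite family near each $\xi\in\partial_r$. Choose a neighbourhood $\mathcal N$ of $\xi$ in $\Sp^d$ such that $\pi\mathcal N$ is relatively compact in $\Om$. If $z\in Z$ and $zwP$ meets $\mathcal N$, then $z\pi(wP)$ meets $\pi\mathcal N$. Now $\pi(wP)$ lies in the convex hull of $wP\cup rwP$. This hull is covered by finitely many chambers, because its interior is crossed only by the finitely many walls separating $wP$ from $rwP$. The tiling is locally finite in $\Om$, so for given $w$ there are finitely many such $z$. This proves the claim.

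The mixed chambers therefore meet $\partial_r$ in a closed subset $X$ of dimension at most $d-3$. Such a set does not disconnect any component of the $(d-1)$-manifold $\partial_r$ \cite[Chapter IV]{HW}. A point of $\partial_r\smallsetminus X$ has a convex open neighbourhood that meets no mixed chamber. Any two chambers meeting this neighbourhood are joined by a gallery of such chambers, so they have the same sign.

This defines a locally constant sign on $\partial_r\smallsetminus X$, and $r$ reverses it. So $\partial_r$ is disconnected, which means that $\dim V^-=1$. Its two components lie on the two sides of $V^+$ and have opposite signs.
\end{proof}

\begin{lemma}\label{good}
For any finite set of $S$-reflections, some point is good for all of them.
\end{lemma}

\begin{proof}
Almost every point of $\partial\Om$ has a unique supporting hyperplane and lies in no chamber. Choose such a point $\xi$, with supporting form $\phi$. Let $g\in\G$. If $g\xi\notin\partial_r$, a supporting form at $g\xi+rg\xi$ vanishes on both summands, so it is proportional to $\phi\circ g^{-1}$. Hence
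\[0=\phi(g^{-1}rg\xi)=-\beta_r(g\xi)\,\phi(g^{-1}u_r).\]
By strong irreducibility, neither factor vanishes identically on the Zariski-connected finite index subgroup of $\G$. So finitely many such products are simultaneously non-zero at some $g$.
\end{proof}

\subsection{The proof of Theorem \ref{C}}

We first check Vinberg's condition for $(\beta_s,u_s)$ and $(\beta_t,u_t)$, where $s\neq t$ are in $S$. Put $D=\langle s,t\rangle$.

Suppose that $D$ is finite. Its walls cut $V$ into sectors, on which it acts simply transitively. Take a point that is good for all reflections of $D$. Its $D$-orbit has one point in each open sector. If two points $\xi$ and $h\xi$ of this orbit lie in $\{\beta_s<0,\beta_t<0\}$, take a chamber $wP$ meeting a small neighbourhood of $\xi$. By Lemma \ref{signs}, both $w$ and $hw$ have $\sg_s=\sg_t=+1$, so $h=1$ by (W6). Thus $\{\beta_s<0,\beta_t<0\}$ is a single sector, and Lemma \ref{pair} applies.

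Suppose that $D$ is infinite. The walls of $s$ and $t$ are then disjoint in $\Om$. Choose signs $a,b\in\{\pm1\}$ so that the region between them is $\{a\beta_s<0,b\beta_t<0\}$. By ping-pong, Lemma \ref{pair} applies to $(a\beta_s,au_s)$ and $(b\beta_t,bu_t)$. So it is enough to show that $a=b$.

Take $\xi$ good for $s$, $t$, $sts$ and $tst$. One of $\xi,s\xi$ has $a\beta_s>0>b\beta_t$, and one of $\xi,t\xi$ has $b\beta_t>0>a\beta_s$. These points are good for $s$ and $t$. If $a\neq b$, one of them has $\beta_s>0$ and $\beta_t>0$, contradicting Lemma \ref{signs} and (W6).

As $\G$ is strongly irreducible, $(\G,S)$ is irreducible and large, so the matrix $(\beta_s(u_t))$ is of negative type. By (T3), Theorem \ref{TV} applies to $\Delta'=\{\beta_s\leq0\ \text{for all}\ s\in S\}$. The cone $C'=C_{\Delta'}$ is sharp by irreducibility.

The group $\G$ contains a proximal element \cite{Ben}, whose attracting line contains a ray of $\overline C$ and a ray of $\overline{C'}$. After possibly changing the signs of all the $(\beta_s,u_s)$, the invariant cone $\overline C\cap\overline{C'}$ is non-zero. By irreducibility it has non-empty interior. Hence the interior of $\Delta'$ meets $C$.

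The convex open set $C\cap\operatorname{int}\Delta'$ is disjoint from its other translates, so it meets no wall and lies in the interior of a chamber $wP$. Conversely, the interior of $wP$ meets no $\ker\beta_s$. So the two sets coincide, and the reflections across the facets of $wP$ belong to $S$. They generate $\G$, and $S$ is a minimal generating set, so they are all of $S$.\qed

\section{Geometry of the action}\label{s:geo}

\subsection{The cusps}

In this subsection and the next, $(W,S)$, $\Om$ and $d\geq3$ are as in Theorem \ref{A}.

\begin{theorem}\label{cusps}
Suppose that every thick part is cocompact. There is a $W$-invariant locally finite family of disjoint connected open subsets of $\Om$, called \emph{cusps}, such that:
\begin{enumerate}
\item The cusps form finitely many orbits, and $W$ acts cocompactly on the complement of their union.
\item The stabilizer of a cusp is a parabolic subgroup $E\times F$, where $F$ is finite, $E$ is a product of cuspidal affine groups, and $\vcd E=d-1$.
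\end{enumerate}
\end{theorem}

\begin{proof}
Let $\G_0$ be as in (W4). For $\eps>0$, call $g\in\G_0\smallsetminus\{1\}$ \emph{short} if $\ell(g)<\eps$, and let $\Theta$ be the union of the $U_\eps(g)$ over the short $g$. This family is locally finite. Fix $\eps<\eps_d$ so small that $\Theta\neq\Om$, and that
\begin{equation}\label{gap}
\begin{gathered}\ell(g)\geq\eps\ \text{ for every $g$ of infinite order}\\ \text{in a non-cuspidal irreducible affine parabolic subgroup.}\end{gathered}
\end{equation}
This is possible because there are finitely many conjugacy classes of such subgroups, and $\ell$ is a norm on their translations.

By Lemma \ref{av}(1), $\Om\smallsetminus\Theta$ lies in the $\eta$-thick part for $\eta=\eps/(2[W:\G_0])$. So its image $X$ in the manifold $M=\Om/\G_0$ is compact and non-empty. The closure of each component of $\Theta/\G_0$ meets $X$, so by local finiteness there are finitely many components. Define the cusps to be the components of $\Theta$ whose image in $M$ is not relatively compact. Then (1) holds. Let $O$ be a cusp, with image $O'$ in $M$.

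\smallskip\noindent\emph{Step 1: $H_{d-1}(O';\Z/2)\neq0$.}
Let $X'$ be a compact neighbourhood of $X$. The compact set $O'\cap\partial X'$ separates $O'$ into $O'\cap\operatorname{int}X'$ and $O'\smallsetminus X'$, and neither part is relatively compact in $O'$. So $O'$ has at least two ends and $H^1_c(O';\Z/2)\neq0$. Poincar\'e duality gives the claim.

\smallskip\noindent\emph{Step 2: a model for $\Theta$.}
A finite set $\tau$ of short elements satisfies $\bigcap_{g\in\tau}U_\eps(g)\neq\varnothing$ if and only if its elements commute. One direction is Lemma \ref{av}(2). The other follows from (H1), (W3) and (W4). The intersections are convex, so an invariant partition of unity gives a $W$-equivariant map from $\Theta$ to the nerve of the cover which is a homotopy equivalence.

For a simplex $\tau$ of the nerve, let $Z_\tau$ be its centralizer in $\G_0$. Let $\mathcal Z$ be the set of these subgroups, ordered by reverse inclusion. Given $Z\in\mathcal Z$, the simplices $\tau$ with $Z_\tau\supset Z$ are exactly the non-empty finite sets of short elements of the centre of $Z$. They form a contractible poset. By Quillen's fibre lemma \cite[Proposition 1.6]{Qui}, the equivariant map $\tau\mapsto Z_\tau$ is a homotopy equivalence too.

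Let $\mathcal Z_O$ be the component of $\mathcal Z$ corresponding to $O$. The homology of $O'$ is the equivariant homology of $\mathcal Z_O$ under its stabilizer in $\G_0$. By Step 1 and the spectral sequence of \cite[VII.7]{Bro}, some simplex $Z_0\supsetneq\dots\supsetneq Z_k$ of $\mathcal Z_O$ has a stabilizer with non-zero homology in degree $d-1-k$.

Let $A_i$ be generated by the short elements of the centre of $Z_i$. Then $A_0\subset\dots\subset A_k$, and $Z_i=Z^*(A_i)\cap\G_0$ by (W4). Also by (W4), an element of $Z_{i-1}$ with a non-zero power in $Z_i$ lies in $Z_i$. So the indices are infinite, and $(A_i)$ is a chain. The stabilizer of the simplex normalizes $A_k$, so by (W3) its cohomological dimension is at most that of $Z_k$. Thus the chain has weight at least $d-1$.

\smallskip\noindent\emph{Step 3: simplices of weight at least $d-1$.}
Consider any simplex of $\mathcal Z$ whose chain has weight at least $d-1$, and the decomposition of Lemma \ref{cent} for $A_0$. Proposition \ref{chain}(1) gives $e+l\leq2$.

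A short element $g\in A_0$ has a component $g_i\in G_i$ of infinite order, and $\ell(g_i)<\eps$ by Lemma \ref{det}. By \eqref{gap}, this $G_i$ is cuspidal or large. Hence $e=2$ and $l=0$. So $Z^*(A_0)$ is virtually abelian, $k=0$, and $\vcd Z^*(A_0)=d-1$.

If some $G_i$ were large, then $e=2$ would force $m=1$, and so $d-1=1$. This is excluded. Therefore all the $G_i$ are cuspidal, and $G=E\times F$ is as in (2).

\smallskip\noindent\emph{Step 4: the stabilizer of $O$.}
By Steps 2 and 3, $\mathcal Z_O$ has a vertex $Z_0$ of this kind. The group $G\cap\G_0$ is abelian by (W4), so it equals $Z_0$. If $Z_\tau\subset Z_0$, then $\tau\subset Z_0$, so $Z_\tau=Z_0$. If $Z_\tau\supsetneq Z_0$, we get a simplex with $k=1$ and weight $d$, contrary to Step 3. So $\mathcal Z_O=\{Z_0\}$, and the stabilizer of $O$ is the normalizer of $Z_0$. It contains $G$. It normalizes $A_0$, so it equals $G$.
\end{proof}

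\subsection{Finite volume case}\label{ss:vol}

\begin{propo}\label{arerefl}
If every thick part is cocompact, then each $s\in S$ is a reflection.
\end{propo}

\begin{proof}
Suppose that the $(-1)$-eigenspace $V^-$ of $s$ has dimension at least $2$. The fixed set $\Om^s$ is then a non-empty convex manifold of dimension at most $d-2$.

First, $s$ stabilizes no cusp. Otherwise it is conjugate to a standard generator of the parabolic subgroup $E\times F$, so it centralizes a group $B'\cong\Z^{d-2}$ of translations of $E$. This group acts properly on $\Om^s$, hence cocompactly. But $B'$ is infinite and $\ell$ vanishes on it, contradicting Corollary \ref{nopar}.

Choose representatives $O_1,\dots,O_n$ of the orbits of cusps, with standard stabilizers $W_{J_1},\dots,W_{J_n}$. Choose a relatively compact open set $O_0\subset\Om$ whose translates cover the complement of the cusps, and put $J_0=\varnothing$. The sets $wO_i$, indexed by the cosets $wW_{J_i}$, form a locally finite open cover of $\Om$. By the previous paragraph and (W5), $\sg_s$ is constant on each of these cosets. So each member of the cover has a sign.

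Suppose that two members of opposite signs contain a point $x$. Distinct cusps are disjoint, so these members are $wO_0$ and $wuO_i$, where $uO_i$ is one of the finitely many members that meet $O_0$. By (W5), $w^{-1}sw$ lies in a fixed finite set. Since $w^{-1}x\in O_0$, we get $d_\Om(x,sx)\leq R$ for a constant $R>0$. So the sign is a well-defined locally constant function on $\{x\mid d_\Om(x,sx)>R\}$, and $s$ reverses it.

Now take $p\in\Om^s$, and consider the sphere of centre $p$ and radius $R$ in $\Om\cap\Sp(\R p\oplus V^-)$. It is $s$-invariant, and it is connected because $\dim V^-\geq2$. For $x$ on it, $p$ lies on the segment $[x,sx]$, so $d_\Om(x,sx)=2R$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The implication $(3)\Rightarrow(1)$ follows from (T4) and \cite[Theorem 6.3]{Mar}, which says that a loxodromic $2$-perfect polytope has finite volume exactly when it is quasi-perfect. For $(1)\Rightarrow(2)$, open balls of radius $\eta/2$ centred in the $\eta$-thick part embed in $\Om/\G_0$. By (H2), only boundedly many of them can be disjoint there, so the thick part is cocompact.

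Assume (2). In particular $W$ is infinite. By Proposition \ref{arerefl} and Lemma \ref{refl}, $W$ is a linear Coxeter group for some generating set $S'$. It acts properly on $\Om'=\Sp(C_\Delta)\supset\Om$.

\smallskip\noindent\emph{The domains coincide.}
If not, there is a point $\xi\in\partial\Om\cap\Om'$. By properness, some neighbourhood of $\xi$ is disjoint from its images under all elements of infinite order. In an affine chart where $\Om$ is bounded, $d_\Om$ dominates a multiple of the Euclidean distance. So all points of $\Om$ near $\xi$ lie in one thick part. That thick part is the orbit of a compact subset of $\Om$, hence it is closed in $\Om'$. Then $\xi\in\Om$, which is absurd. So $\Om=\Om'$. In particular $\Delta$ is sharp, $P=\Sp(\Delta)$ is a Coxeter polytope, and $\Om=\Om_P$.

\smallskip\noindent\emph{The polytope is quasi-perfect.}
Let $p$ be a vertex with $W_p$ infinite, so that $p\in\partial\Om$. The complement of the cusps in $\Om$ meets $P$ in a compact set. So for a small convex neighbourhood $\mathcal N$ of $p$, the connected set $\mathcal N\cap P\cap\Om$ lies in one cusp. It meets every facet through $p$, so $W_p$ is contained in the stabilizer $E\times F$ of this cusp.

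By Lemma \ref{cusp}(1) and averaging over $F$, the group $E\times F$ fixes a non-zero vector. The only vectors fixed by $W_p$ are the multiples of $p$. So $E\times F$ fixes $p$, and $W_p=E\times F$ by Theorem \ref{TV}. Hence $\vcd W_p=d-1$, so $W_p$ acts cocompactly on $\Om_p$, and the link $P_p$ is perfect. It is not loxodromic by Corollary \ref{nopar}, so it is parabolic.

\smallskip\noindent\emph{The generating sets are conjugate.}
By (T4), $P$ is irreducible loxodromic. If $W$ is affine, it acts cocompactly by (T2), and all its Coxeter generating sets are conjugate \cite{CD}. Otherwise $W$ is strongly irreducible. As $d\geq3$ and $P$ is $2$-perfect, every ridge meets $\Om$, so no dihedral angle is zero and Theorem \ref{C} applies. In both cases $S=wS'w^{-1}$ for some $w\in W$, and $wP$ is the required polytope.
\end{proof}

\subsection{Geometrically finite action}\label{ss:gf}

Let $P$ and $\rho$ be as in Theorem \ref{B}, and write $W=W_P=\G_P$, with standard generating set $S$. If $p$ is a vertex of $P$ in $\partial\Om_P$, then $W_p$ acts cocompactly on $\Om_p$, so $\vcd W_p=d-1$.

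\begin{lemma}\label{rhorefl}
For each $s\in S$, the involution $\rho(s)$ is a reflection.
\end{lemma}

\begin{proof}
Suppose not. The centralizer $Z$ of $s$ acts properly on the fixed set of $\rho(s)$ in $\Om$, a contractible manifold of dimension at most $d-2$. So $\vcd Z\leq d-2$, and any subgroup of $Z$ with $\vcd=d-2$ has finite index.

The wall $\Om_P^s$ is covered by finitely many $Z$-orbits of facets of chambers. Call a vertex of one of these facets \emph{ideal} if it lies in $\partial\Om_P$. There is an ideal vertex, since otherwise $Z$ acts cocompactly on the wall and $\vcd Z=d-1$. For any ideal vertex $p$, its stabilizer $Z_p$ in $Z$ acts cocompactly on the wall of $s$ in $\Om_p$, because the link is perfect. So $\vcd Z_p=d-2$, and $Z_p$ is infinite and of finite index in $Z$.

If there were two ideal vertices $p\neq q$, the infinite group $Z_p\cap Z_q$ would fix the segment $[p,q]$ pointwise. This segment lies in the union of the chambers, which has only countably many points outside $\Om_P$. This contradicts properness. So there is a single ideal vertex $p$, and $Z=Z_p$.

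Let $\Pi$ be the convex hull of a set of representatives of the orbits of facets. Then $\Om_P^s\subset Z\Pi$ and $\Pi\cap\partial\Om_P=\{p\}$. The directions from $p$ to $\Pi\smallsetminus\{p\}$ form a compact subset of $\Om_p$, on which $Z$ acts properly. So a maximal open segment $(p,\xi)$ of $\Om_P^s$ is covered by finitely many sets $z\Pi$. One of them contains $\xi\in\partial\Om_P$, and so $\xi=p$. This is absurd.
\end{proof}

\begin{lemma}\label{Q}
The $\rho(s)$ are the reflections across the facets of an irreducible loxodromic Coxeter polytope $Q$ with $\Om\subset\Om_Q$, and $\rho$ is strongly irreducible.
\end{lemma}

\begin{proof}
By Lemmas \ref{rhorefl} and \ref{refl}, $\rho(W)$ is a linear Coxeter group whose domain contains $\Om$. By Theorem \ref{C} for $P$, we may take $\rho(S)$ as its generating set. As $W$ is large, the Cartan matrix is irreducible of negative type. Let $n$ be its rank.

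Divide the span of the $v_s$ by its intersection with $\bigcap\ker\alpha_s$. On this $n$-dimensional space, $W$ acts as a linear Coxeter group with the same matrix. So $W$ acts properly on a contractible $(n-1)$-manifold. If $n\leq d$, then $P$ is not perfect, and an infinite vertex group $W_p$ has finite index in $W$. This contradicts the strong irreducibility of $\G_P$. So $n=d+1$, and (T3) concludes.
\end{proof}

Let $I$ be an irreducible subset of zero type for $P$ or for $Q$, with positive right and left null vectors $c$ and $c^*$. Put
\[\delta_I=\sum_{s\in I}c_sv_s\in\Delta\smallsetminus\{0\},\qquad\phi_I=-\sum_{s\in I}c_s^*\alpha_s.\]
Both are fixed by $W_I$. The form $\phi_I$ is non-zero, and it is non-negative on $\{\alpha_s\leq0\ \text{for all}\ s\in I\}$, so it is positive on $C_\Delta$. By (T2), for a translation $u\in W_I$, the map $u-\mathrm{Id}$ sends $V$ into $V_I$, sends $V_I$ into $\R\delta_I$, and kills $\delta_I$. So $W_I$ is cuspidal. An affine subset of negative type is not cuspidal, by (T2) and Corollary \ref{nopar}.

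\begin{lemma}\label{pairs}
Let $I,J\subset S$ be disjoint irreducible subsets that generate commuting infinite groups. Then for $Q$ both are of zero type, and $\delta_I$ and $\delta_J$ span the same ray.
\end{lemma}

\begin{proof}
We first work in $P$. For any $c>0$ with $\Ca_Ic\leq0$, the vector $\sum_{s\in I}c_sv_s$ gives a point of $P$ fixed by $W_J$, hence a vertex. If $I$ were of negative type, these $c$ would contain an open set, and the $v_s$, $s\in I$, would be proportional. By (T3) they would be positively proportional, contradicting $\Ca_{st}\leq0<\Ca_{ss}$. So $I$ is of zero type and the vertex $p=\delta_I$ is fixed by $W_I\times W_J$. By Corollary \ref{nopar} and (T4), its link is parabolic. So $W_p$ is a product of irreducible affine groups, among them $W_I$ and $W_J$.

We now work in $Q$. As $\dim V=\vcd W_p+2$, Proposition \ref{add} and \eqref{nG} leave two cases: either all factors of $W_p$ are cuspidal, or $W_p=W_I\times W_J$ and neither factor is.

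In the second case, $|I|+|J|=d+1$ and $V=V_I\oplus V_J$ by (T2). The domain of $W_I\times W_J$ is then an open simplex, and it contains $\Om_Q$. Each vertex of this simplex is the attracting point of a translation of $W_I$ or $W_J$, so it lies in $\overline{\Om_Q}$. Then $\Om_Q$ is a simplex, contradicting strong irreducibility.

So all components of $S_p$ are of zero type, and $\Ca_{S_p}$ has rank $d-1$. The non-zero form $\phi_I$ vanishes on $V_{S_p}$. Hence the $\alpha_s$, $s\in S_p$, span a space of dimension at least $d$. They all vanish on $\delta_I$ and $\delta_J$, and both vectors lie in the sharp cone $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion is Lemma \ref{Q}, and the statement on the covolume follows from Theorem \ref{A}. From now on the notation refers to $Q$, and $C=C_\Delta$.

For $x\in\Delta$ and $w\in W$, induction on the length of $w$ gives $wx-x\in\sum_s\R_{\geq0}v_s$. So the accumulation points of an orbit in $\Om_Q$, and hence $\Lambda$, are rays of this cone. The convex hull of $\Lambda$ therefore meets $Q$ inside $\Sp(K)$, where
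\[K=\Delta\cap\sum_{s\in S}\R_{\geq0}v_s.\]

\noindent\emph{The only rays of $K\cap\partial C$ are the $\delta_I$, with $I$ of zero type.}
Let $x=\sum_{s\in T}c_sv_s\in K\cap\partial C$, with $T\neq\varnothing$ and all $c_s>0$. Each component $J$ of $T$ has $\Ca_Jc_J\leq0$, so $W_J$ is infinite. The set $S_x$ contains an irreducible $I$ with $W_I$ infinite. An element of $S_x\smallsetminus T$ commutes with $T$, so either $I\subset T$, or $I$ is disjoint from $T$ and commutes with it.

If $I\subset T$, then $\Ca_Ic_I\geq0$. By (T1), $I$ is of zero type and $\Ca_Ic_I=0$, which forces $I$ to be a component of $T$. So either $T=I$ and $x$ is a multiple of $\delta_I$, or $T\cup I$ has several components. In the latter case, Lemma \ref{pairs} shows that they are all of zero type with the same ray. By (T1), each $c_J$ is a null vector, so $x$ lies on this ray.

If there is no subset of zero type, $\Sp(K)$ is thus a compact subset of $\Om_Q$, and the action is convex-cocompact. If there is one, it is not, by Corollary \ref{nopar}.

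\smallskip\noindent\emph{The volume of $\Sp(K)$ near $\delta=\delta_I$ is finite.}
We work in the affine chart $\phi_I=1$, which contains $\Om_Q$. The cone $K\cap\ker\phi_I$ is fixed by $W_I$, so it lies in $\partial C$. Being convex, it is the ray of $\delta$. Hence $K\cap\{\phi_I=1\}=K_0+\R_{\geq0}\delta$ for a compact polytope $K_0$. The polytope $K_1=K_0+\delta$ lies in $C$, since $\Sp(K)\cap\partial\Om_Q$ contains no segment. It suffices to show that $K_1+\R_{\geq0}\delta$ has finite measure.

Fix $y_0\in K_1$ and a translation $u\neq1$ of $W_I$. There are a vector $a$ and a real number $b$ with
\[u^ny_0=y_0+na+\tfrac12n(n-1)\,b\,\delta\qquad(n\in\Z).\]
Here $a\notin\R\delta$. Otherwise $b=0$, and either $u$ fixes $y_0$ or $C$ contains a line. Adding non-negative multiples of $\delta$, we find $\kappa>0$ such that $y_0+t\delta\pm\kappa\sqrt t\,a\in C$ for large $t$.

There is $\theta\in(0,1)$ such that every $y\in K_1$ equals $\theta y_0+(1-\theta)y'$ with $y'\in C$. So for $y\in K_1$ and large $t$, the cone $C$ contains
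\[y+t\delta\pm\theta\kappa\sqrt t\,a,\qquad y+t\delta\pm t\delta,\]
as well as a Euclidean ball of fixed radius around $y+t\delta$. The unit ball of the Finsler norm at $y+t\delta$ therefore has Lebesgue measure at least a constant times $t^{3/2}$. So the density of $\mu_{\Om_Q}$ there is $O(t^{-3/2})$, which is integrable.

There are finitely many rays $\delta_I$, so $\Sp(K)\cap\Om_Q$ has finite measure. The action is geometrically finite.
\end{proof}

\subsection{Dimension two}\label{ss:two}

The kernel of the homomorphism $\mathrm{PSL}_2(\Z)=\Z/2*\Z/3\to\Z/3$ is the Coxeter group $\Z/2*\Z/2*\Z/2$. It acts on the hyperbolic plane with finite covolume and contains no reflection. So Theorem \ref{A} fails for $d=2$, and the question of Lee and Marquis has a negative answer there. The same Coxeter group is the group of an ideal triangle, so Theorem \ref{B} fails as well.

Finally, let $s_1,s_2,s_3$ be the reflections across the sides of an ideal triangle. Then $\{s_1,s_2,s_1s_3s_1\}$ is a Coxeter generating set in which the wall of $s_1$ separates the other two walls. It is not conjugate to $\{s_1,s_2,s_3\}$, so the hypothesis on the angles in Theorem \ref{C} cannot be dropped.

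\begin{thebibliography}{DGKLM}

\bibitem[BGS85]{BGS} W.~Ballmann, M.~Gromov and V.~Schroeder, \emph{Manifolds of nonpositive curvature}, Birkh\"auser, 1985.

\bibitem[Ben00]{Ben} Y.~Benoist, Automorphismes des c\^ones convexes, \emph{Invent. Math.} 141 (2000).

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bro82]{Bro} K.~Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem[CaM13]{CaM} P.-E.~Caprace and T.~Marquis, Open subgroups of locally compact Kac--Moody groups, \emph{Math. Z.} 274 (2013).

\bibitem[CP11]{CP} P.-E.~Caprace and P.~Przytycki, Bipolar Coxeter groups, \emph{J. Algebra} 338 (2011).

\bibitem[CD00]{CD} R.~Charney and M.~Davis, When is a Coxeter system determined by its Coxeter group?, \emph{J. London Math. Soc.} 61 (2000).

\bibitem[CLT15]{CLT} D.~Cooper, D.~Long and S.~Tillmann, On convex projective manifolds and cusps, \emph{Adv. Math.} 277 (2015).

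\bibitem[CrM13]{CrM} M.~Crampon and L.~Marquis, Un lemme de Kazhdan--Margulis--Zassenhaus pour les g\'eom\'etries de Hilbert, \emph{Ann. Math. Blaise Pascal} 20 (2013).

\bibitem[DGKLM]{DGKLM} J.~Danciger, F.~Gu\'eritaud, F.~Kassel, G.-S.~Lee and L.~Marquis, Convex cocompactness for Coxeter groups, \emph{J. Eur. Math. Soc.}, doi:10.4171/JEMS/1539.

\bibitem[Dav08]{Dav} M.~Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[FH26]{FH} B.~Fl\'echelles and S.~Hwang, Projective reflection groups of finite covolume, arXiv:2601.22067.

\bibitem[HW41]{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem[Kra09]{Kra} D.~Krammer, The conjugacy problem for Coxeter groups, \emph{Groups Geom. Dyn.} 3 (2009).

\bibitem[LM21]{LM} G.-S.~Lee and L.~Marquis, Discrete Coxeter groups, arXiv:2109.06758.

\bibitem[LN12]{LN} B.~Lemmens and R.~Nussbaum, \emph{Nonlinear Perron--Frobenius theory}, Cambridge University Press, 2012.

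\bibitem[Mar17]{Mar} L.~Marquis, Coxeter group in Hilbert geometry, \emph{Groups Geom. Dyn.} 11 (2017), 819--877.

\bibitem[Qui78]{Qui} D.~Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv. Math.} 28 (1978).

\bibitem[Rag72]{Rag} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Vin71]{Vin} \`E.~B.~Vinberg, Discrete linear groups generated by reflections, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 35 (1971).

\end{thebibliography}

\end{document}
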